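\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem*{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\sS}{\mathscr{S}}

\title{\bf Hyperbolic random maps from supercritical labeled trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
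\maketitle

\begin{abstract}
We give a Schaeffer-type construction of all hyperbolic bipartite Boltzmann maps of the
plane, which arise as local limits of uniform maps of high genus. Each of them is encoded by
an explicit supercritical multitype Galton--Watson tree. As in the construction of the
uniform infinite planar quadrangulation by Curien, M\'enard and Miermont, the labels may be
negative and measure distances from infinity. Here they are confined around a finite level,
and there are infinitely many points at infinity. This solves the problem, raised by
Benjamini and Curien, of building the local limit of high genus quadrangulations from a
supercritical labeled tree. We also prove that the simplest candidate, a geometric tree with
independent uniform label increments, produces a different map.
\end{abstract}

\section{Introduction}

In this article we use labeled trees to construct the hyperbolic infinite Boltzmann maps.
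These are the random planar lattices that one sees around a typical point of a large random
map whose genus is proportional to its size.

A map is a graph drawn on an oriented surface so that its faces are discs, and it is a
quadrangulation if all faces have degree four. Large uniform quadrangulations of the sphere
converge locally to the Uniform Infinite Planar Quadrangulation (UIPQ) \cite{Kri05}, the
counterpart of the triangulation of Angel and Schramm \cite{AS03}. Chassaing and Durhuus
\cite{CD06} built it by applying Schaeffer's bijection \cite{Sch98} to an infinite tree with
positive labels. Curien, M\'enard and Miermont \cite{CMM13} then removed the positivity
constraint. Their tree is a critical geometric Galton--Watson tree conditioned to survive,
its label increments are independent and uniform in $\{-1,0,1\}$, and the labels are
distances seen from the unique point at infinity. Constructions of this kind are now
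available for critical Boltzmann maps with general face degrees \cite{BS14,Ste18}, through
the mobiles of Bouttier, Di Francesco and Guitter \cite{BDG04}.

Benjamini \cite{Ben10}, \cite[Chapter 6]{Ben13} described a proposal, made with Curien, to
apply the same mapping to a \emph{supercritical} labeled Galton--Watson tree. The resulting
``stochastic hyperbolic infinite quadrangulation'' was expected to be the local limit of
uniform quadrangulations of genus proportional to their size. Such quadrangulations are
indeed encoded by labeled one-face maps \cite{CMS09}, and \emph{unlabeled} one-face maps of
high genus converge to a supercritical geometric tree \cite{ACCR13}. The subject then took
another route. Hyperbolic maps were constructed by peeling \cite{Cur16,Bud18}, Budzinski and
Louf identified them as the high genus limits \cite{BL21,BL22}, and their geodesic rays
\cite{Bud20} and the distances in high genus \cite{BCL23,Lio26} were studied for
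triangulations. To our knowledge, no Schaeffer-type construction of a hyperbolic Boltzmann
map has been found.

We provide one for all of these maps in the bipartite case. For quadrangulations it reads as
follows. Fix $\kappa>0$ and $\lambda>0$, and put
\begin{equation}\label{quad}
t=\frac{2\cosh\kappa+1}{4(\cosh\kappa+2)^2},\qquad R=\frac{2\cosh\kappa+4}{2\cosh\kappa+1},
\qquad R_i=R\,\frac{u_iu_{i+3}}{u_{i+1}u_{i+2}},\qquad u_i=1+\lambda e^{-\kappa i}.
\end{equation}
Consider the branching process in which a vertex with label $i$ has $n\ge0$ children with
labels $j_1,\dots,j_n\in\{i-1,i,i+1\}$ with probability $R_i^{-1}\prod_a(tR_{j_a})$. Give the
root the label $i$ with probability proportional to $R_i-R$, and, given this label,
condition the tree to be infinite. Link every corner to the next corner along the contour
that has a smaller label. Theorem \ref{main} states that the result is the hyperbolic
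quadrangulation with weight $t<1/12$ per face, whatever the value of $\lambda$. The tree cuts
the plane into infinitely many regions $F$. Each of them contains its own point at infinity,
with Busemann function $b_F$, and the label of a vertex $v$ is
\begin{equation}\tag{$*$}
\ell(v)=\min_F b_F(v).
\end{equation}
So the tree is the boundary of a Voronoi tessellation whose centers lie at infinity
(Theorem \ref{infinity}).

The starting point is the idea of \cite{CMM13} that labels need not have a minimum. The
expression for $R_i$ is the one-soliton formula of \cite{BDG03}. With $\lambda=-1$ it counts
finite trees with positive labels, and our observation is that with $\lambda>0$ it describes
infinite trees. The proof does not use finite maps. We replace a finite part of the map by
another one, recompute the labels, and show that only finitely many of them change. This
yields the spatial Markov property that characterizes Boltzmann maps.

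As a consequence we obtain the density of vertices of every hyperbolic Boltzmann map in
closed form (Corollary \ref{density}). We also show that the confinement of the labels
matters: the supercritical geometric tree with independent uniform increments never gives a
Boltzmann quadrangulation (Theorem \ref{iid}).

Section \ref{s2} presents the maps, the trees and the main result, which is proved in
Section \ref{s3}. Two lemmas on weighted lattice paths are deferred to Section \ref{s4}.
The construction is then applied to the points at infinity (Section \ref{s5}) and to vertex
degrees and genus (Section \ref{s6}).

\section{Boltzmann maps and the infinite labeled mobile}\label{s2}

\subsection{Finite and infinite maps}

All maps are bipartite and, unless stated otherwise, rooted at an oriented edge. A \emph{map
of the plane} is an infinite, locally finite map with faces of finite degree whose underlying
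surface is $\mathbb{R}^2$. The graph distance is denoted by $d$.

A \emph{map with a hole} is a finite planar map $\fe$ with a distinguished face, of degree
$2p(\fe)$, whose contour visits no vertex twice. The map with a single edge is an example. We
write $\fe\subset\fm$ if $\fm$ is obtained by gluing $\fe$, along its hole, into a marked
face of degree $2p(\fe)$ of an unrooted map of the plane $\fu$. The contour of this marked
face need not be simple. Once a reference edge has been chosen on the hole, $\fe$ and $\fm$
determine $\fu$ and the gluing.

Let $\bq=(q_k)_{k\ge1}$ be nonnegative weights, with $q_k>0$ for some $k\ge2$. Let $w(\fe)$
be the product of $q_{\deg(f)/2}$ over the faces $f$ other than the hole.

\begin{definition}
A random map of the plane $M$ is \emph{$\bq$-Boltzmann} if there are constants $C_p$ such
that $\mathbb{P}(\fe\subset M)=C_{p(\fe)}\,w(\fe)$ for every map with a hole $\fe$.
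\end{definition}

Put $a_k=\binom{2k-1}{k}$ and, for $\omega\ge1$,
\[
\alpha_k=\sum_{j=0}^{k-1}\binom{2j}{j}(4\omega)^{k-1-j},\qquad\text{so that}\qquad
\alpha_1=1,\quad\alpha_{k+1}=4\omega\alpha_k+2a_k .
\]

\begin{thm}[\cite{Bud18,BL22}; see \cite{Budd16} for $\omega=1$]
The law of a $\bq$-Boltzmann map of the plane is determined by $\bq$. If such a map exists,
then the equation $R=1+\sum_kq_ka_kR^k$ has a smallest positive solution $R$, and
$C_p=R^{p-1}\alpha_p$ for some $\omega\ge1$.
\end{thm}

The face to the right of the root has degree $2k$ with probability $q_kC_k$. Therefore
\begin{equation}\label{hyp}
R=1+\sum_{k\ge1}q_ka_kR^k,\qquad\sum_{k\ge1}q_kR^{k-1}\alpha_k=1 .
\end{equation}
The map is called \emph{critical} if $\omega=1$ and \emph{hyperbolic} if $\omega>1$. From now
on we fix $\bq$, $R>0$ and $\omega>1$ satisfying \eqref{hyp}, and we define $\kappa>0$ by
$\omega=\cosh^2(\kappa/2)$. Since $(k+1)a_{k+1}=4ka_k+2a_k$, induction gives $\alpha_k>ka_k$
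for $k\ge2$. Hence
\begin{equation}\label{sub}
\sum_kq_kka_kR^{k-1}<1,
\end{equation}
and by convexity $R$ is the smallest solution of the first equation in \eqref{hyp}. For
quadrangulations only $q_2=t$ is nonzero, and \eqref{hyp} gives the values in \eqref{quad}.
As $\kappa$ runs over $(0,\infty)$, the weight $t$ runs over $(0,1/12)$.

\subsection{Labeled mobiles}

Consider a locally finite plane tree, properly colored in black and white, with an integer
label $\ell$ on each white vertex. If $c$ is a white corner, let $\pi(c)$ be the next white
corner along the contour. The tree is a \emph{mobile} if $\ell(\pi(c))\ge\ell(c)-1$ for all
$c$. Mobiles are rooted at a white corner, and a single white vertex is allowed.

The labels around a black vertex of degree $k$ thus form a \emph{$k$-word}, that is, a
sequence $(\ell_0,\dots,\ell_{k-1})$ with $\ell_{a+1}\ge\ell_a-1$ for all $a$ modulo $k$.
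There are $a_k$ such words with a given $\ell_0$. If all black vertices have degree $2$, we
may erase them and get a tree with label increments in $\{-1,0,1\}$.

The weight $w(\theta)$ of a finite mobile is the product of $q_{\deg(v)}$ over its black
vertices. Decomposing at the first black child of the root shows that the total weight of
the finite mobiles with a given root label is the smallest solution of the first equation
in \eqref{hyp}, namely $R$.

In an infinite mobile, $\pi$ is a bijection and all its orbits are infinite. We call them
\emph{regions}. Let $\sS$ be the set of infinite mobiles such that, for every white corner
$c$,
\[
\inf_{n\ge0}\ell(\pi^n(c))=\inf_{n\ge0}\ell(\pi^{-n}(c))=-\infty .
\]

\subsection{The Schaeffer correspondence}

The local rules are those of \cite{Sch98,BDG04}, and their use with several regions goes
back to \cite{Mie09}. We give proofs because our trees have infinitely many ends.

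A \emph{height function} on a map is an integer function $\ell$ on the vertices that varies
by $\pm1$ along each edge, and such that every vertex has a lower neighbor. Following a
descending path shows that, for every finite set $A$,
\begin{equation}\label{rigid}
\ell(v)=\min_{z\notin A}\big(d(v,z)+\ell(z)\big).
\end{equation}
In particular, two height functions that agree outside a finite set are equal.

\subsubsection{From mobiles to maps}

Let $\theta\in\sS$. The \emph{successor} $s(c)$ of a white corner $c$ is the first of
$\pi(c),\pi^2(c),\dots$ with label $\ell(c)-1$. Draw an arc from each $c$ to $s(c)$. In a
given region, two contour intervals $[c,s(c)]$ are nested or have disjoint interiors, so the
arcs can be drawn without crossings. Keep only the arcs and the white vertices. Given
$\eta\in\{0,1\}$, root the result at the arc issued from the root corner, oriented downwards
if $\eta=0$ and upwards if $\eta=1$. We call it $\Phi(\theta,\eta)$.

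\begin{proposition}\label{phi}
$\Phi(\theta,\eta)$ is a map of the plane, and $\ell$ is a height function on it. Its faces
of degree $2k$ correspond to the black vertices of degree $k$.
\end{proposition}

\begin{proof}
Let $c$ be a white corner and $j=\ell(\pi(c))-\ell(c)+1\ge0$. Labels decrease by at most one
at each contour step, so
\begin{equation}\label{succ}
s(c)=s^j(\pi(c)).
\end{equation}
Let $D_c$ be the disc bounded by the two mobile edges from $c$ to $\pi(c)$, the $j$ arcs
leading from $\pi(c)$ to $s(c)$, and the arc of $c$. The arc of a corner $c'$ borders exactly
two discs: $D_{c'}$, and $D_c$ where $c$ is the last corner before $c'$ with
$\ell(c)\le\ell(c')$. This corner $c$ exists because $\theta\in\sS$. The arcs that end at
$c'$ start between $c$ and $c'$, so there are finitely many of them. The discs therefore
close up around every vertex, and they form a noncompact surface without boundary.

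This surface is obtained from the tree by adding the discs one at a time, each $D_c$ after
the finitely many discs of the corners strictly between $c$ and $s(c)$. Each disc is attached
along one interval of its boundary, which does not change the homotopy type. So the surface
is simply connected, and it is the plane. The $k$ discs around a black vertex of degree $k$
form a face of degree $\sum(1+j)=2k$. Finally, a descending arc leaves every white corner.
\end{proof}

\subsubsection{From maps to mobiles}

Let $\fm$ be a map of the plane with a height function $\ell$. Color its vertices white and
put a black vertex in each face. Go around the face, and join the black vertex to the
starting corner of every descending step. The direction of rotation is chosen so that these
corners are met in the order $\ell_0,\ell_1,\dots$ of the previous subsection. The new edges
form a plane graph $\Psi(\fm,\ell)$. Each of its white corners contains exactly one
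descending edge of $\fm$, and we root it at the corner that corresponds to the root edge. The
description of the faces in Proposition \ref{phi} shows that $\Psi$ recovers $\theta$ from
$\Phi(\theta,\eta)$ and $\ell$.

\begin{proposition}\label{psi}
The graph $\theta=\Psi(\fm,\ell)$ has no cycle. If it is a mobile of $\sS$, then
$\fm=\Phi(\theta,\eta)$, where $\eta$ records the direction of the root edge.
\end{proposition}

\begin{proof}
A cycle would bound a compact domain. Take a white vertex of smallest label in this domain.
One of its white corners lies in the domain, and so does the descending edge in that corner.
This is a contradiction.

Let $\tilde s(c)$ be the white corner in which the descending edge of $c$ ends. The edges of
$\theta$ cut the faces of $\fm$ into pieces, one for each white corner $c$. The boundary of
this piece goes down the edge of $c$, climbs $j=\ell(\pi(c))-\ell(c)+1$ edges up to $\pi(c)$,
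and returns to $c$ by two edges of $\theta$. No edge of $\theta$ enters the piece, so
$\tilde s(c)=\tilde s^j(\pi(c))$. Comparing with \eqref{succ}, induction on the number of
contour steps from $c$ to $s(c)$ gives $\tilde s=s$. The pieces are thus the discs $D_c$,
glued in the same way.
\end{proof}

\subsection{The infinite labeled mobile}

Fix $\lambda>0$. Put $x=e^{-\kappa}$, so that $4\omega=x+2+x^{-1}$, and
\[
u_i=1+\lambda x^i,\qquad\rho_i=\frac{u_iu_{i+3}}{u_{i+1}u_{i+2}},\qquad
\varphi_i=\rho_i-1,\qquad R_i=R\rho_i\qquad(i\in\Z).
\]
Since $u_iu_{i+3}-u_{i+1}u_{i+2}=\lambda x^i(1-x)(1-x^2)$, we have
\begin{equation}\label{tele}
\varphi_i=2\sinh\kappa\,\Big(\frac1{u_{i+2}}-\frac1{u_{i+1}}\Big)>0,\qquad
\sum_i\varphi_i=2\sinh\kappa,\qquad\sum_i\log\rho_i=2\kappa .
\end{equation}
Both sums telescope. Let $Z_k(i)$ be the sum of $R_{\ell_0}\cdots R_{\ell_{k-1}}$ over the
$k$-words with $\ell_0=i$. The next identity is proved in Section \ref{s4}.

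\begin{lemma}\label{soliton}
For all $k\ge1$ and $i\in\Z$, we have $Z_k(i)=R^k(a_k+\alpha_k\varphi_i)$.
\end{lemma}

Together with \eqref{hyp}, it gives $R_i=1+\sum_kq_kZ_k(i)$. We can therefore define a
multitype Galton--Watson mobile as follows. A white vertex with label $i$ performs
independent trials. At each trial it stops with probability $1/R_i$, and it gets a new black
child with word $(i,\ell_1,\dots,\ell_{k-1})$ with probability
$q_kR_{\ell_1}\cdots R_{\ell_{k-1}}$. The $k-1$ new white vertices then reproduce
independently. The mean number of black children with a given word is
\begin{equation}\label{mean}
q_kR_{\ell_0}R_{\ell_1}\cdots R_{\ell_{k-1}}\qquad(\ell_0=i).
\end{equation}
Let $\bP_i$ be the law of the mobile started from the label $i$, and put $\bM_i=R_i\bP_i$ and
$\bM=\sum_i\bM_i$.

A \emph{pattern} is a finite mobile $\fb$ in which some white leaves other than the root are
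declared \emph{open}. Let $[\fb]$ be the set of mobiles obtained by grafting a mobile on each
open leaf. When we multiply the probabilities of the trials, the factors $R_j$ cancel at
every vertex that is not open. This gives
\begin{equation}\label{graft}
\bM\big|_{[\fb]}=w(\fb)\bigotimes_{o\text{ open}}\bM_{\ell(o)} .
\end{equation}
In particular, a finite mobile $\theta$ has mass $w(\theta)$, and the infinite mobiles have
mass $R_i-R$ under $\bM_i$. By \eqref{tele}, their total mass is finite.

\begin{definition}
The probability measure $\mu_\lambda$ is the restriction of $\bM/(2R\sinh\kappa)$ to the
infinite mobiles.
\end{definition}

\subsection{The main result}

\begin{theorem}\label{main}
Assume \eqref{hyp} with $\omega>1$, and let $\lambda>0$. Let $\theta$ have law $\mu_\lambda$
and let $\eta$ be an independent uniform element of $\{0,1\}$. Then $\theta\in\sS$ almost
surely, and $\Phi(\theta,\eta)$ is the $\bq$-Boltzmann map of the plane.
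\end{theorem}

By the theorem quoted above, this covers every hyperbolic bipartite Boltzmann map, with no
moment assumption on the face degrees. The law of the map does not depend on $\lambda$,
although that of the mobile does. Replacing $\lambda$ by $\lambda x$ shifts all labels by
one. By \eqref{tele}, the root label has the logistic law
$\mu_\lambda(\ell\le i)=(1+\lambda x^{i+2})^{-1}$.

\begin{remark}
For quadrangulations, the tree of \cite{CMM13} is recovered as $\kappa\to0$. Consider labels
up to a common shift, and take a pattern with $n$ black vertices and $m\ge1$ open leaves. Its
probability is
\[
\frac{t^n\sum_i\big(\prod_oR_{i+\ell(o)}-R^m\big)}{\sum_i(R_i-R)}
=t^nmR^{m-1}\big(1+O(\sup\varphi)\big)\ \longrightarrow\ 12^{-n}m2^{m-1}.
\]
The limit is its probability for the critical geometric tree conditioned to survive.
\end{remark}

\section{Local surgery on the map}\label{s3}

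\subsection{Ascending paths}

Call two white vertices \emph{consecutive} if they carry corners $c$ and $\pi(c)$. A
\emph{$K$-cluster} is a connected component, for this relation, of $\{\ell>K\}$ or of
$\{\ell<-K\}$. Far from the origin $R_i$ is close to $R$, and the branching is subcritical
there. The precise statement is proved in Section \ref{s4}.

\begin{lemma}\label{clusters}
There is $K\ge1$ such that, for every $i$, all $K$-clusters are finite $\bP_i$-almost surely.
\end{lemma}

A path in a map is \emph{ascending} if the label increases at each step.

\begin{proposition}\label{good}
Almost surely under $\mu_\lambda$, we have $\theta\in\sS$, and $\Phi(\theta,\eta)$ contains
no infinite ascending path.
\end{proposition}

\begin{proof}
Under $\bP_i$, reveal the mobile in contour order from the root corner. If the mobile is
infinite, this exploration never ends. It cannot remain forever in one $K$-cluster, so it
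discovers infinitely many white vertices with label at most $K$. When such a vertex is first
visited, its descendants have not been revealed. Fix $k\ge2$ with $q_k>0$, and fix $m\le K$.
The first black child of a vertex with label $j$ has word $(j,j-1,\dots,j-1)$ with
probability at least $q_k$. So at each of these visits, the conditional probability that the
exploration ever reaches a label below $m$ is at least $q_k^{K-m+1}$. By L\'evy's zero--one
law, it does so almost surely on survival.

The same argument applies to the backward contour, since the list of black children can be
reversed without changing its law. Every half-orbit of $\pi$ ends as the forward or backward
exploration of the descendants of some white vertex. Hence $\theta\in\sS$.

All corners between $c$ and $s(c)$ have labels at least $\ell(s(c))$. Thus an arc whose
endpoints have labels larger than $K$ stays within one $K$-cluster. An infinite ascending
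path would eventually remain in a single $K$-cluster, which is impossible.
\end{proof}

\subsection{Recomputing the labels}

Let $\fe$ and $\fe'$ be maps with holes of the same degree, each with a reference edge on its
hole. If $\fe\subset\fm$, with complement $\fu$, let $\fm'$ be the map obtained by gluing
$\fe'$ into $\fu$. It is rooted at the root of $\fe'$.

\begin{lemma}\label{relabel}
Let $\ell$ be a height function on $\fm$ with no infinite ascending path. Then $\fm'$ has a
unique height function $\ell'$ that agrees with $\ell$ on all but finitely many vertices of
$\fu$.
\end{lemma}

\begin{proof}
Uniqueness follows from \eqref{rigid}. Let $\partial$ be the set of vertices of the marked
face of $\fu$, and let $m=\min_\partial\ell$. For a vertex $y$ of $\fu$, the distance
$d(y,\partial)$ is the same in $\fu$, $\fm$ and $\fm'$. Split the vertices of $\fu$ into
\[
B=\{y:\ell(y)\ge m+d(y,\partial)\}\supset\partial,\qquad O=\{y:\ell(y)<m+d(y,\partial)\}.
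\]
If $y\in B\setminus\partial$, any neighbor of $y$ that is closer to $\partial$ is in $B$. If
$B$ were infinite, K\H{o}nig's lemma would give a path $(y_n)$ in $B$ with
$d(y_n,\partial)=n$. The sequence $\ell(y_n)-n$ is nonincreasing and at least $m$, so it is
eventually constant. The path would then be eventually ascending. Hence $B$ is finite.

Let $d'$ be the distance in $\fm'$, and define
\[
\ell'(v)=\min_{z\in O}\big(d'(v,z)+\ell(z)\big).
\]
Consider a path of length $L$ in $\fm'$ from $v$ to $z\in O$. If it avoids $\partial$, it
lies in $\fu$, and $L+\ell(z)\ge\ell(v)$. If it meets $\partial$, then
\[
L+\ell(z)\ge d'(v,\partial)+d(z,\partial)+\ell(z)\ge d'(v,\partial)+m .
\]
So the minimum is attained, and $\ell'=\ell$ on $O$ by the definition of $O$.

The function $\ell'$ is $1$-Lipschitz. The parity of $\ell$ is a proper coloring of the
connected graph $\fu$. It extends to the bipartite map $\fm'$, and the extension is the
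parity of $\ell'$. Thus $\ell'$ varies by $\pm1$ along edges. A vertex outside $O$ has a
lower neighbor, namely the next vertex on an optimal path. A vertex $y\in O$ has a neighbor
$y_1$ in $\fu$ with $\ell(y_1)=\ell(y)-1<m+d(y_1,\partial)$. Then $y_1\in O$, and $y_1$ is
also lower than $y$ for $\ell'$.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}

Let $\mathbb{P}$ be the law of $(\theta,\eta)$. By Propositions \ref{phi} and \ref{good},
$\Phi(\theta,\eta)$ is a map of the plane. If $w(\fe)=0$, it almost surely does not contain
$\fe$. It remains to prove that, for $\fe$ and $\fe'$ as above with positive weights,
\begin{equation}\label{goal}
\mathbb{P}(\fe'\subset\Phi)\ \ge\ \frac{w(\fe')}{w(\fe)}\,\mathbb{P}(\fe\subset\Phi).
\end{equation}
Indeed, exchanging $\fe$ and $\fe'$ then shows that $\mathbb{P}(\fe\subset\Phi)/w(\fe)$
depends only on $p(\fe)$.

Let $A$ be the set of pairs $(\theta,\eta)$ that satisfy the conclusions of Proposition
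\ref{good} and for which $\fe\subset\fm:=\Phi(\theta,\eta)$. Let $(\fm',\ell')$ be given by
Lemma \ref{relabel}. Put $\theta'=\Psi(\fm',\ell')$, let $\eta'$ be the direction of the root
edge of $\fm'$, and define $T(\theta,\eta)=(\theta',\eta')$.

The rule defining $\Psi$ in a face depends only on the labels around that face. So $\theta$
and $\theta'$ differ in only finitely many vertices, edges and labels. Let $\fb$ be the
pattern formed by the first $2N$ generations of $\theta$, with the last generation open. We
take the smallest $N$ for which everything that is modified, and every vertex of $\fe$, lies
below generation $2N-2$. Then $\theta'$ consists of a finite graph $\fb'$ with the same open
leaves, on which the same mobiles are grafted.

We claim that $\fb'$ is a tree. Let $\Delta V$, $\Delta E$ and $\Delta F$ be the changes in
the numbers of vertices, edges and faces from $\fe$ to $\fe'$. From $\fb$ to $\fb'$, the
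number of vertices changes by $\Delta V+\Delta F$. The number of edges changes by $\Delta E$,
because a face of degree $2k$ contains $k$ edges of the mobile. These two changes are equal
by Euler's formula. So $\fb'$, like $\fb$, has one more vertex than it has edges. It has no
cycle by Proposition \ref{psi}, and the claim follows.

Thus $\theta'$ is a mobile. Each of its half-orbits eventually stays in one of the grafted
mobiles, where it coincides with a half-orbit of $\theta$. Hence $\theta'\in\sS$, and
Proposition \ref{psi} gives $\Phi(\theta',\eta')=\fm'\supset\fe'$.

The mapping $T$ is injective. Indeed, $(\theta',\eta')$ determines $\fm'$ and $\ell'$, hence
$\fu$ and $\fm$. It also determines $\ell$ outside a finite set, hence everywhere by
\eqref{rigid}. Finally $\theta=\Psi(\fm,\ell)$.

Now partition $A$ into countably many Borel sets according to $\fb$, $\fb'$, $\eta$, $\eta'$
and the label-preserving bijection between the open leaves. On each part, $T$ moves the
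grafted mobiles from $\fb$ to $\fb'$. By \eqref{graft}, this multiplies the measure by
$w(\fb')/w(\fb)$. This ratio equals $w(\fe')/w(\fe)$, since black vertices correspond to
faces. The images of the parts are disjoint subsets of $\{\fe'\subset\Phi\}$, and summing
over them gives \eqref{goal}.\qed

\section{Weighted lattice paths}\label{s4}

As in \cite{BDG03}, we identify a $k$-word with the closed path of $2k$ steps $\pm1$ that
begins with a down step and whose down steps start at the heights $\ell_0,\dots,\ell_{k-1}$.
Let $J$ be the bounded symmetric operator on $\ell^2(\Z)$ whose only nonzero entries are
$J_{j-1,j}=J_{j,j-1}=\sqrt{R_j}$. The product of the entries of $J$ along the path is
$R_{\ell_0}\cdots R_{\ell_{k-1}}$.

Let $Y_k(i)=(J^{2k})_{ii}$ be the weight of all closed paths of length $2k$ from $i$. Such a
path ends either with the step $i-1\to i$ or with the step $i+1\to i$. Reversing the path in
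the first case, and moving its last step to the front in the second, we get
\begin{equation}\label{YZ}
Y_k(i)=Z_k(i)+Z_k(i+1).
\end{equation}

\begin{proof}[Proof of Lemma \ref{soliton}]
By homogeneity we may take $R=1$. Summing the first identity of \eqref{tele} over three
consecutive indices gives
\begin{equation}\label{three}
\rho_i(\varphi_{i-1}+\varphi_i+\varphi_{i+1})
=(x^{-1}-x)\frac{\lambda x^i(1-x^3)}{u_{i+1}u_{i+2}}=(4\omega-1)\varphi_i .
\end{equation}
We next use a recursion that is classical for the Volterra lattice. The closed paths of
length $2k+2$ that begin with $i+1\to i\to i-1$ have total weight
$Z_{k+1}(i+1)-\rho_{i+1}Y_k(i+1)$. Moving the first step to the end shows that this weight
also equals $Z_{k+1}(i)-\rho_iY_k(i-1)$. Hence
\[
Z_{k+1}(i+1)-Z_{k+1}(i)=\rho_{i+1}Y_k(i+1)-\rho_iY_k(i-1).
\]
The lemma is clear for $k=1$. If it holds for $k$, then by \eqref{YZ} the right-hand side is
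\[
2a_k(\varphi_{i+1}-\varphi_i)
+\alpha_k\big[\rho_{i+1}(\varphi_{i+1}+\varphi_{i+2})-\rho_i(\varphi_{i-1}+\varphi_i)\big].
\]
By \eqref{three}, the bracket equals
\[
(4\omega-1)(\varphi_{i+1}-\varphi_i)-\rho_{i+1}\varphi_i+\rho_i\varphi_{i+1}
=4\omega(\varphi_{i+1}-\varphi_i).
\]
So $Z_{k+1}(i)-\alpha_{k+1}\varphi_i$ does not depend on $i$. Letting $i\to\infty$ shows that
it equals $a_{k+1}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{clusters}]
Put $\Lambda=2\sqrt{R\omega}$. The definition of $\alpha_k$ gives
\[
(4\omega)^{k-1}\le\alpha_k\le(4\omega)^{k-1}(1-1/\omega)^{-1/2}.
\]
The lower bound and \eqref{hyp} imply $\sum_kq_k\Lambda^{2k}<\infty$. The upper bound, Lemma
\ref{soliton} and \eqref{YZ} imply $(J^{2k})_{ii}=O(\Lambda^{2k})$. So the spectral measure
of every basis vector is carried by $[-\Lambda,\Lambda]$, and $\|J\|\le\Lambda$. Let $J_K$ be
the restriction of $J$ to $\{|j|\ge K\}$, and let $\gamma=\omega^{-1/4}<1$. Since $R_j\to R$
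as $|j|\to\infty$, for large $K$ we have
\[
\|J_K\|\le2\sup_{|j|\ge K}\sqrt{R_j}\le\gamma\Lambda .
\]

Take a white vertex with label $i>K$; the case $i<-K$ is identical. The part of its cluster
formed by its descendants is a multitype branching process. The offspring of the vertex in
this process are the white vertices reached by going around one of its black children, in
either direction, through labels larger than $K$.

If $a$ vertices are reached in the forward direction, the first $a$ steps of the associated
path stay in $\{|j|\ge K\}$. The $k$-words with this property have total weight at most
\[
(J_K^aJ^{2k-a})_{ii}\le\gamma^a\Lambda^{2k}.
\]
The same bound holds in the backward direction. Also, a black child of degree $k$ contributes
at most $k-1$ offspring. By \eqref{mean}, for any $k_0$ the mean number of offspring is at
most
\[
\sum_{k\le k_0}q_k(k-1)Z_k(i)+\frac{2}{1-\gamma}\sum_{k>k_0}q_k\Lambda^{2k}.
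\]
As $|i|\to\infty$, the first sum tends to a limit that is at most
\[
\sum_kq_k(k-1)a_kR^k=1-R\Big(1-\sum_kq_kka_kR^{k-1}\Big)<1,
\]
by \eqref{hyp} and \eqref{sub}. Choose $k_0$ large and then $K$ large. The mean number of
offspring is then bounded by a constant smaller than $1$, uniformly in $|i|>K$, and the
branching process dies out.

The vertices of a cluster that are closest to the root consist of one vertex, or of children
of one black vertex. So each cluster is a finite union of such branching processes.
\end{proof}

\section{Regions and points at infinity}\label{s5}

Let $F$ be a region and $c\in F$. The vertices $\gamma_F(n)$ of the corners $s^n(c)$ form a
geodesic ray, because the label decreases at each step. The rays issued from two corners of
$F$ merge, so the following limit depends only on $F$:
\[
b_F(v)=\lim_{n\to\infty}\big(d(v,\gamma_F(n))+\ell(\gamma_F(n))\big).
\]
It exists because the sequence is nonincreasing and at least $\ell(v)$. The function $b_F$ is
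a horofunction, and its class modulo constants is a point of the Gromov (horofunction)
boundary. For the UIPQ this boundary is a single point \cite{CMM13}. In the hyperbolic case
the regions provide infinitely many. Budzinski \cite{Bud20} described the geodesic rays of
hyperbolic triangulations by a different method.

\begin{theorem}\label{infinity}
Almost surely under $\mu_\lambda$, there are infinitely many regions, and the following hold.
\begin{enumerate}
\item[\rm(i)] Formula $(*)$ holds at every vertex $v$, and every region incident to $v$
attains the minimum.
\item[\rm(ii)] If $F\ne F'$, then $b_F-b_{F'}$ is unbounded, and there is a bi-infinite
geodesic whose two ends follow $\gamma_F$ and $\gamma_{F'}$.
\end{enumerate}
\end{theorem}

We will separate the regions by paths of the mobile along which the labels stay bounded.

\begin{lemma}\label{barrier}
Almost surely, every white vertex with infinitely many descendants is the origin of two
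distinct rays of descendants along which the labels are bounded.
\end{lemma}

\begin{proof}
Let $\mathcal{B}$ be the event that the root has two such rays. It suffices to show that
$\mathcal{B}$ holds $\bP_i$-almost surely on survival.

Let $m_{ij}\in[0,\infty]$ be the mean number of grandchildren with label $j$ of a vertex with
label $i$. By \eqref{mean} and rotation of the words, $m_{ij}=m_{ji}$. The survival
probabilities $p_i=1-R/R_i$ are summable. They satisfy $p_i<\sum_jm_{ij}p_j$, since with
positive probability two grandchildren have infinitely many descendants. Hence
\[
\sum_ip_i^2<\sum_{i,j}m_{ij}p_ip_j .
\]
By monotone convergence, this remains true if we keep only labels in a large finite interval
and black vertices of bounded degree. The restricted process has finitely many types and a
symmetric mean matrix with an eigenvalue larger than $1$. It therefore survives with positive
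probability from some label $j$. Using the words $(i,i\pm1,\dots,i\pm1)$, a vertex with any
label has, with positive probability, two descendants with label $j$ in disjoint branches.
So $\min_{|i|\le K}\bP_i(\mathcal{B})>0$, where $K$ is given by Lemma \ref{clusters}.

Suppose that a black vertex has no neighbor with label in $[-K,K]$. Then all its neighbors
lie in one $K$-cluster, because labels decrease by at most one at a time around it. By Lemma
\ref{clusters}, on survival infinitely many generations contain a label in $[-K,K]$. At each
of these generations, the conditional probability of $\mathcal{B}$ is bounded below.
L\'evy's zero--one law concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{infinity}]
By Lemma \ref{barrier} the mobile has infinitely many ends, hence infinitely many regions. We
have $b_F\ge\ell$, with equality at $v$ when the ray $\gamma_F$ can be started from $v$. This
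proves (i).

Take corners $c\in F$ and $c'\in F'$, and a finite initial part of the mobile that contains
both. Since $F\ne F'$, each of the two portions of its contour between $c$ and $c'$ carries
an infinite subtree. By Lemma \ref{barrier}, there is a bi-infinite path $\Pi$ of the mobile
that separates $F$ from $F'$ and whose labels are at least some integer $m$.

Edges of the map meet the mobile only at white vertices. So any path from $\gamma_F(n)$ to
$\gamma_{F'}(n')$ visits a white vertex of $\Pi$, and
\[
d(\gamma_F(n),\gamma_{F'}(n'))\ge2m-\ell(\gamma_F(n))-\ell(\gamma_{F'}(n')).
\]
It follows that $b_{F'}(\gamma_F(n))\to+\infty$, while $b_F(\gamma_F(n))\to-\infty$. It also
follows that the nonincreasing sequence $d(\gamma_F(n),\gamma_{F'}(n))-2n$ is bounded below,
hence constant from some $n_0$ on. Joining $\gamma_F(n_0)$ to $\gamma_{F'}(n_0)$ by a
shortest path gives the bi-infinite geodesic.
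\end{proof}

\section{Vertex degrees and genus}\label{s6}

\subsection{The density of vertices}

The measure $\bM$ satisfies the mass transport principle on white corners. To see this, mark
a second white corner. Consider the pattern made of the white vertices on the path between
the two corners, their black neighbors, and the remaining neighbors of these, which are
declared open. By \eqref{graft}, exchanging the two corners preserves the measure.

Let $v_0$ be the origin of the root edge of the map. The quantity below was computed for
hyperbolic triangulations in \cite{BL21}.

\begin{corollary}\label{density}
In a hyperbolic $\bq$-Boltzmann map of the plane,
\[
\E\Big[\frac1{\deg v_0}\Big]=\frac{\kappa}{2R\sinh\kappa}.
\]
\end{corollary}

\begin{proof}
Edges of the map correspond to white corners. Let each edge send the mass $1/\deg v$ to each
of its endpoints $v$, and let $v$ share what it receives equally among its descending edges.
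Mass transport gives $2\,\E[1/\deg v_0]=\E[1/D]$, where $D$ is the degree of the root in the
mobile. By \eqref{graft}, the infinite mobiles with $D=n$ have mass
$(1-1/R_i)^n-(1-1/R)^n$ under $\bM_i$. Dividing by $n$ and summing, we get
\begin{equation}\label{invdeg}
\E\Big[\frac1D\Big]=\frac{\sum_i\log(R_i/R)}{\sum_i(R_i-R)} .
\end{equation}
By \eqref{tele}, this equals $\kappa/(R\sinh\kappa)$.
\end{proof}

Let $Q_n$ be a uniform bipartite quadrangulation with $n$ faces and genus $g_n$, where
$g_n/n\to\vartheta\in(0,1/2)$. Budzinski and Louf \cite{BL22} proved that $Q_n$ converges in
distribution, for the local topology, to a Boltzmann quadrangulation of the plane.

\begin{corollary}\label{genus}
The local limit of $Q_n$ is the image under $\Phi$ of the tree defined by \eqref{quad}, where
$\lambda>0$ is arbitrary and $\kappa>0$ satisfies
\[
1-2\vartheta=\frac{\kappa\,(2\cosh\kappa+1)}{\sinh\kappa\,(\cosh\kappa+2)} .
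\]
\end{corollary}

\begin{proof}
By Euler's formula, in $Q_n$ we have $\E[1/\deg v_0]=(n+2-2g_n)/(4n)$. The function
$1/\deg v_0$ is bounded and continuous, so its mean in the limit is $(1-2\vartheta)/4$. The
only critical Boltzmann quadrangulation is the UIPQ, for which this mean is $1/4$. The limit
is therefore hyperbolic, and we apply Theorem \ref{main} and Corollary \ref{density}.
\end{proof}

\subsection{On independent increments}

We finally consider the model suggested most directly by \cite{CMM13} and \cite{ACCR13}.

\begin{theorem}\label{iid}
Let $\theta$ be a supercritical Galton--Watson tree with geometric offspring distribution,
conditioned to survive, with independent uniform label increments in $\{-1,0,1\}$. Let $\eta$
be an independent uniform element of $\{0,1\}$. Then $\Phi(\theta,\eta)$ is not a Boltzmann
quadrangulation of the plane, for any weight. In particular it is not the local limit of
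$Q_n$ for any $\vartheta$.
\end{theorem}

\begin{proof}
Every half-orbit visits all vertices of some ray determined by the unlabeled tree. Along this
ray the labels perform a recurrent random walk, so $\theta\in\sS$ almost surely.

Let $R^+-1>1$ be the mean number of children, and define $t\in(0,1/12)$ by
$R^+=1+3t(R^+)^2$. Let $\kappa$ and $R$ be associated with $t$ by \eqref{quad}. Then $R$ is
the other root of this equation, and
\[
R^+=R(1+y),\qquad\text{where}\quad y=\tfrac23(\cosh\kappa-1).
\]
The tree is that of Section \ref{s2} with all $R_i$ replaced by $R^+$, and with labels taken
up to a common shift. Formula \eqref{graft} and the mass transport principle still hold. The
computation leading to \eqref{invdeg} now gives
\begin{equation}\label{naive}
2\,\E\Big[\frac1{\deg v_0}\Big]=\frac{\log(R^+/R)}{R^+-R}=\frac1R\cdot\frac{\log(1+y)}{y}.
\end{equation}

Suppose that $\Phi(\theta,\eta)$ is Boltzmann with weight $t'$. The event $\{\deg v_0=1\}$
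says that the map contains a specific $\fe$ with one quadrangle and a hole of degree $2$.
Since $C_1=1$, it has probability $t'$. In terms of the tree, it says that $\eta=0$ and that
the root has exactly one child, with label increment $0$ or $-1$. By \eqref{graft} this has
probability $\frac12\cdot2t$. So $t'=t$, and Corollary \ref{density} and \eqref{naive} force
$\log(1+y)/y=\kappa/\sinh\kappa$.

This equality is false. Let $U$ be uniform on $[0,1]$, and put $V=3U(1-U)$ and
$f(r)=1/(1+yr)$. Then
\[
\E f(U)=\frac{\log(1+y)}y,\qquad
\E f(V)=\int_0^\infty\frac{\mathrm{d}r}{r^2+2r\cosh\kappa+1}=\frac\kappa{\sinh\kappa},
\]
where the second formula uses the substitution $r=U/(1-U)$. We have
$\mathbb{P}(V\le r)=1-\sqrt{1-4r/3}$ for $r\le3/4$. So the function
$H(r)=\mathbb{P}(U\le r)-\mathbb{P}(V\le r)$ is positive on $(0,2/3)$ and negative on
$(2/3,1)$. Its integral vanishes because $\E U=\E V$. As $-f'$ is strictly decreasing,
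\[
\E f(U)-\E f(V)=\int_0^1H(r)\,(-f'(r))\,\mathrm{d}r>0 .\qedhere
\]
\end{proof}

Theorem \ref{iid} concerns geometric offspring distributions only. Corollary \ref{genus}
identifies the limit of the quadrangulations, but not that of the labeled one-face maps which
encode them. We leave this last point open, together with a question suggested by $(*)$ and
by the ideal Poisson--Voronoi tessellations of \cite{DCELU}.

\begin{question}
Conditionally on the map, do the functions $b_F$ form a Poisson process with intensity
proportional to $\lambda$?
\end{question}

\end{document}
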